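\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{conj}[prop]{Conjecture}

\def\cB{{\mathcal B}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\ra{\rightarrow}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Ad}{{\rm Ad}}

\begin{document}

\title{Projective geometry and quantum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite projective planes and locally finite thick buildings of type
$\tilde A_2$ have no quantum symmetry, and that all quantum isomorphisms between them
are classical. In particular, a finite projective plane is determined, up to duality,
by the numbers of homomorphisms from planar graphs to its incidence graph.
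\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A basic problem in the theory of quantum groups is to decide which geometries admit
symmetries beyond the classical ones. Wang discovered that a set of four points already has
infinitely many {\em quantum permutations} \cite{wang}. This led to quantum automorphism
groups of graphs \cite{banica}, and to {\em quantum isomorphisms}, which arose independently
in the study of nonlocal games \cite{atserias}, \cite{lmr}. By a theorem of Man\v{c}inska and
Roberson, two finite graphs are quantum isomorphic if and only if they receive the same number
of homomorphisms from every planar graph \cite{mr}.

Highly regular structures can behave in opposite ways. Any two Hadamard graphs of the same size
are quantum isomorphic \cite{chan-martin}, \cite{gromada}. On the other hand, Schmidt
showed that many distance-transitive graphs have no quantum symmetry, among them the incidence
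graph of the projective plane of order two \cite{schmidt}. To our knowledge, the question was
open for general planes, including the family $\mathbb P^2(\F_q)$, and it was not known whether
planes with different incidence graphs can be quantum isomorphic.

The same problem arises for infinite graphs. Vaes and Valvekens constructed discrete quantum
groups and subfactors with property (T) from groups acting on {\em triangle buildings}, i.e.,
Euclidean buildings of type $\tilde A_2$ \cite{vv}. Rollier and Vaes attached a locally compact
quantum automorphism group to every connected locally finite graph and placed these examples in
that framework \cite{rv}. This raises the question whether the quantum automorphism group of a
triangle building can be larger than the classical one, as happens for trees.

Here we settle both questions:
\begin{itemize}
\item every quantum isomorphism between finite projective planes, Desarguesian or not,
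is classical (Theorem~\ref{thm:planes});
\item every quantum isomorphism between locally finite thick triangle buildings,
Bruhat--Tits or exotic, is classical (Theorem~\ref{thm:buildings}).
\end{itemize}

The incidence relations among the points of a single line impose no constraints.
However, the ambient plane equips the line with its {\em group of projectivities}, and a quantum
isomorphism has to normalize this group, in an averaged sense. It turns out that a
noncommutative solution of this condition requires an abelian normal subgroup, and such a subgroup
exists only for planes of order two and three. In a building, commutativity then spreads
to all distances: a first failure would be carried by elations of a link, and is ruled out
by the fact that these elations do not commute.

In Section~\ref{sect:quantum} we recall the definitions, and in Section~\ref{sect:groups} we
study the averaged normalizer condition. Planes are treated in Section~\ref{sect:planes}
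and buildings in Section~\ref{sect:buildings}. No classification results are used.

\section{Quantum isomorphisms}
\label{sect:quantum}

Throughout, graphs are simple and locally finite. We use the notation:
\begin{itemize}
\item $x\sim y$ for adjacency, and $d(x,y)$ for the graph distance;
\item $N(x)$ for the set of neighbors of $x$;
\item $\nu(x,y):=|N(x)\cap N(y)|$, so that $\nu(x,x)$ is the degree of $x$.
\end{itemize}

A {\em magic unitary} is a matrix of orthogonal projections on a nonzero Hilbert space $H$
in which every row and every column sums to $1$, in the strong topology. Distinct entries
of a row, or of a column, are then orthogonal. A {\em quantum isomorphism} between graphs
$X$ and $X'$ is a magic unitary $u=(u_{xx'})_{x\in X,\,x'\in X'}$ such that
$$
u_{xx'}u_{yy'}=0
$$
whenever exactly one of the relations $x\sim y$, $x'\sim y'$ holds. It is {\em classical} if
its entries commute. A graph has {\em no quantum symmetry} if all its quantum automorphisms are
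classical. In that case its quantum automorphism group, in the sense of \cite{banica} or
\cite{rv}, is the usual automorphism group.

Connected graphs related by a classical quantum isomorphism are isomorphic. Indeed, restrict
to the range of a nonzero entry. Each row and each column then has finitely many nonzero entries,
and any character of the $C^*$-algebra they generate gives an isomorphism.

\begin{exam}
\label{exam:small}
The entries of a magic unitary of size at most three commute \cite{wang}. For arbitrary
projections $P,Q$, the block sum of
$$
\begin{pmatrix} P & 1-P\\ 1-P & P\end{pmatrix}
\quad\text{ and }\quad
\begin{pmatrix} Q & 1-Q\\ 1-Q & Q\end{pmatrix}
$$
is a magic unitary of size four. Applied to four branches at a vertex, it gives nonclassical
quantum automorphisms of regular trees of degree $\ge 4$.
\end{exam}

The following lemma is standard (see, e.g., \cite{lmr}, \cite{schmidt}).

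\begin{lemm}
\label{lemm:basic}
Let $u$ be a quantum isomorphism. If $u_{xx'}u_{yy'}\neq 0$ then
$$
d(x,y)=d(x',y')\quad\text{ and }\quad \nu(x,y)=\nu(x',y').
$$
For all $x\in X$, $y'\in X'$, and all integers $r\ge 0$, we have
\begin{equation}
\label{eqn:sphere}
\sum_{x':\,d(x',y')=r}u_{xx'}=\sum_{y:\,d(x,y)=r}u_{yy'}.
\end{equation}
\end{lemm}

\begin{proof}
Choose a path from $x$ to $y$ and insert, between $u_{xx'}$ and $u_{yy'}$, the row sums
of its interior vertices. A nonzero term of the expansion gives a walk of the same length from
$x'$ to $y'$. Thus $d(x',y')\le d(x,y)$, and equality follows by symmetry. Next, consider
$$
\sum_{z\in N(x)\cap N(y)}\ \sum_{z'\in N(x')\cap N(y')}u_{xx'}u_{zz'}u_{yy'}.
$$
Either one of the two summations may be extended to all vertices. Hence this sum equals both
$\nu(x,y)u_{xx'}u_{yy'}$ and $\nu(x',y')u_{xx'}u_{yy'}$.
Finally, each side of \eqref{eqn:sphere} equals the product of the two sides, by the first assertion.
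\end{proof}

We say that vertices $x,y\in X$ {\em commute} if every entry of row $x$ commutes with every
entry of row $y$. We record several consequences of the definitions and of Lemma~\ref{lemm:basic}:
\begin{itemize}
\item[(C1)]
If $u_{xa}u_{yy'}u_{xb}=0$ for all $y'$ and all $a\neq b$, then $x$ and $y$ commute.
Indeed, $u_{xa}u_{yy'}=u_{xa}u_{yy'}u_{xa}$ is then self-adjoint.
\item[(C2)]
If any two vertices of $X$ at distance $\le n$ commute, then so do any two {\em columns} indexed by
vertices of $X'$ at distance $\le n$.
\item[(C3)]
Let $F\subset X$ be a finite set of pairwise commuting vertices. The operators
$$
u_f:=\prod_{x\in F}u_{x,f(x)},\qquad f:F\ra X',
$$
are pairwise orthogonal projections with sum $1$, and $u_{xx'}$ is the sum of those $u_f$ for which
$f(x)=x'$. If $u_f\neq 0$ then $f$ preserves $d$ and $\nu$.
\end{itemize}

\section{Permutation groups and magic unitaries}
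\label{sect:groups}

Let $\Pi$ and $\Pi'$ be permutation groups on finite sets $I$ and $I'$. We call a magic unitary
$p=(p_{xa})_{x\in I,\,a\in I'}$ {\em balanced} if
\begin{equation}
\label{eqn:balanced}
\frac1{|\Pi|}\sum_{g\in \Pi}p_{gx_1,a_1}\cdots p_{gx_k,a_k}
=\frac1{|\Pi'|}\sum_{h\in \Pi'}p_{x_1,ha_1}\cdots p_{x_k,ha_k},
\end{equation}
for all $k\ge 1$, $x_i\in I$, and $a_i\in I'$. A permutation matrix is balanced precisely when it
conjugates $\Pi$ to $\Pi'$. Condition \eqref{eqn:balanced} is modeled on the definition of a normal
quantum subgroup by equality of left and right coset spaces \cite{wang-simple}. The role of abelian
normal subgroups below is parallel to their role in the theory of isocategorical groups \cite{eg}.

The relations \eqref{eqn:balanced} hold in every representation of the $C^*$-algebra generated by the
$p_{xa}$. To prove that this algebra is commutative we may therefore assume that it acts irreducibly
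on $H$. We do so in both proofs of this section.

\begin{prop}
\label{prop:balanced}
Assume that $|I'|\ge 3$ and that $\Pi'$ is doubly transitive, without nontrivial abelian normal
subgroups. Then the entries of a balanced magic unitary commute.
\end{prop}

\begin{proof}
{\em Step 1.}
Let $M$ be the von Neumann algebra generated by the block diagonal operators
$$
\tilde p_{xa}:=(p_{gx,ha})_{(g,h)\in \Pi\times\Pi'}\quad\text{ on }\quad \bigoplus_{\Pi\times\Pi'}H.
$$
Right translations of the index set define commuting actions $\alpha$ of $\Pi$ and $\beta$ of $\Pi'$
on $M$, with
$$
\alpha_g(\tilde p_{xa})=\tilde p_{gx,a},\qquad \beta_h(\tilde p_{xa})=\tilde p_{x,ha}.
$$
By \eqref{eqn:balanced}, the averages over $\alpha$ and over $\beta$ agree on monomials in the
generators. By weak continuity they agree on $M$. Thus the fixed algebras coincide:
\begin{equation}
\label{eqn:fixed}
M^{\alpha}=M^{\beta}.
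\end{equation}

Our representation is a finite sum of irreducible ones. Hence $M$ is a finite direct sum of copies of
$B(H)$, one for each equivalence class of summands. Let $z$ be the minimal central projection
corresponding to the summand $(1,1)$. We identify $zM$ with $B(H)$, so that $z\tilde p_{xa}=p_{xa}$.

The sum of the projections in the $\alpha$-orbit of $z$ is $\beta$-invariant, by \eqref{eqn:fixed}, and
conversely. Thus the two orbits of $z$ are equal. Let $S\subseteq \Pi$ and $S'\subseteq\Pi'$ be the
stabilizers of $z$. Since the actions commute, $S'$ fixes every $\alpha_g(z)$. It is therefore the
kernel of the action of $\Pi'$ on this orbit, and is normal in $\Pi'$.

\

{\em Step 2.}
We claim that $S'=1$. Every $S$-invariant $m\in zM$ is the $z$-component of the $\alpha$-invariant
element $\sum_{g\in \Pi/S}\alpha_g(m)$. The same applies to $\beta$, so that
\begin{equation}
\label{eqn:corner}
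B(H)^S=zM^{\alpha}=zM^{\beta}=B(H)^{S'}.
\end{equation}
On $B(H)$, write $\alpha_s=\Ad(v_s)$ and $\beta_t=\Ad(w_t)$, for $s\in S$, $t\in S'$, with unitaries
$v_s,w_t$. Taking commutants in \eqref{eqn:corner}, we find that the $v_s$ and the $w_t$ generate the
same von Neumann algebra.

The unitary $\beta_t(v_s)$ also implements $\alpha_s$, and is thus a scalar multiple of $v_s$. For fixed
$s$, the scalar is a character of $S'$. Consequently, for $t\in [S',S']$ the automorphism $\beta_t$
fixes all $v_s$, and hence all $w_{t'}$, $t'\in S'$. In particular, it commutes with all $\beta_{t'}$
on $B(H)$.

The action of $S'$ on $B(H)$ is faithful: every column has a nonzero entry, and
$p_{x,ta}=p_{xa}\neq 0$ forces $ta=a$. Hence $[S',S']$ is central in $S'$. If $S'\neq 1$, the center of
$S'$ is then a nontrivial abelian normal subgroup of $\Pi'$, contrary to our assumption.

\

{\em Step 3.}
By Step 2 and \eqref{eqn:corner}, we have $zM=zM^{\alpha}$. Given $h\in \Pi'$, choose $g\in\Pi$ with
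$\alpha_g\beta_h(z)=z$. This automorphism fixes $z$ and every element of $M^\alpha=M^\beta$, so it is
the identity on $zM$. In other words,
$$
p_{gx,ha}=p_{xa},\quad\text{ for all } x,a.
$$
Suppose that $p_{xa}$ and $p_{xb}$ are nonzero, and that $ha=a$. Then $p_{gx,a}=p_{xa}$, so that
$gx=x$. It follows that $p_{x,hb}=p_{xb}$, so that $hb=b$. Thus the stabilizer of $a$ in $\Pi'$ fixes $b$.
Since $\Pi'$ is doubly transitive on at least three points, $a=b$.
Each row therefore has a single nonzero entry, which equals $1$.
\end{proof}

The plane of order three will require a separate computation.

\begin{lemm}
\label{lemm:four}
Assume that $|I|=|I'|=4$ and that $\Pi,\Pi'$ are the full symmetric groups. Then the entries of a
balanced magic unitary commute.
\end{lemm}

\begin{proof}
{\em Step 1.}
For $x\neq y$ and $a\neq b$ put
$$
r:=p_{xa}+p_{xb}+p_{ya}+p_{yb}-1.
$$
Replacing $\{x,y\}$ or $\{a,b\}$ by its complement changes the sign of $r$. Thus $r^2$ depends only on
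the resulting partitions $\sigma$ of $I$ and $\tau$ of $I'$ into two pairs. We have
$rp_{xa}=p_{yb}p_{xa}$ and $rp_{yb}=p_{xa}p_{yb}$, so that $r^2p_{xa}=p_{xa}p_{yb}p_{xa}$
is self-adjoint. Hence $r^2$ commutes with $p_{xa}$ and, by symmetry, with all entries. By
irreducibility it is a scalar $m(\sigma,\tau)\ge 0$, and
\begin{equation}
\label{eqn:angle}
p_{xa}p_{yb}p_{xa}=m(\sigma,\tau)p_{xa}.
\end{equation}
Fix a nonzero entry $e=p_{xa}$. Summing over $b$, respectively $y$, shows that the $3\times 3$
matrix $m$ is doubly stochastic.

\

{\em Step 2.}
Write $I'=\{a,b,c,d\}$. Apply \eqref{eqn:balanced} to the rows $(x,y,x,y)$ and the columns $(a,c,a,b)$,
and multiply by $p_{xa}$ on the left and by $p_{yb}$ on the right. Only those $g$ which fix $x,y$ and
those $h$ which fix $a,b$ contribute. We obtain
$$
e\,p_{yc}\,e\,p_{yb}=e\,p_{yd}\,e\,p_{yb}.
$$
By \eqref{eqn:angle}, if an entry of $m$ is nonzero, then the other two entries of its row are equal.
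Thus each row is a permutation of $(1,0,0)$ or equals $(\frac13,\frac13,\frac13)$. If all rows are
of the first kind, then all operators \eqref{eqn:angle} are projections, and the entries of $p$ commute.
Otherwise no entry of $m$ equals $1$, since its columns sum to $1$, and so all entries equal $\frac13$.

\

{\em Step 3.}
We exclude the last case. For orderings $(y,z,t)$ of $I\setminus\{x\}$ and $(b,c,d)$ of
$I'\setminus\{a\}$ put
$$
J:=e\,p_{yb}\,p_{zc}\,e.
$$
Three applications of \eqref{eqn:angle} give $JJ^*=e/27$. Summation over row $z$ gives
$$
e\,p_{yb}\,p_{zc}\,e+e\,p_{yb}\,p_{zd}\,e=e/3.
$$
Thus the transposition $c\leftrightarrow d$ changes the sign of $J-e/6$. Summing over row $y$ and
over columns $c$ and $b$, we get the same for $b\leftrightarrow d$, $z\leftrightarrow t$, and
$y\leftrightarrow t$. Hence $J-e/6$ is alternating in each of the two orderings.

The simultaneous exchange $y\leftrightarrow z$, $b\leftrightarrow c$ therefore preserves $J$. It also
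takes $J$ to $J^*$. So $J$ is self-adjoint, for all orderings, and
$$
J^2=e/27=(e/3-J)^2.
$$
This gives $J=e/6$ and $e/36=e/27$, a contradiction.
\end{proof}

\section{Projective planes}
\label{sect:planes}

Let $X$ be the incidence graph of a finite projective plane of order $q\ge 2$. Its vertices are the
points and the lines. It is regular of degree $q+1$ and has $2(q^2+q+1)$ vertices. Two vertices are
{\em opposite} if they are at distance three, i.e., if they are a point and a line not through it.
For opposite $v,w$, adjacency defines a bijection
$$
N(v)\ra N(w),
$$
called a {\em perspectivity}. Compositions of perspectivities are {\em projectivities}. We write
$\Pi(v,w)$ for the set of projectivities $N(v)\ra N(w)$ and put $\Pi(v):=\Pi(v,v)$.
We will use the following classical facts (see \cite{pickert}):
\begin{itemize}
\item the opposition relation defines a connected graph, regular of degree $q^2$; in particular, all
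$\Pi(v,w)$ are nonempty;
\item the group $\Pi(v)$ is triply transitive on $N(v)$.
\end{itemize}

\begin{thm}
\label{thm:planes}
Every quantum isomorphism between incidence graphs of finite projective planes is classical.
In particular, these graphs have no quantum symmetry, and they are quantum isomorphic only if the
planes are isomorphic or dual.
\end{thm}

Let $u$ be a quantum isomorphism between two such graphs $X$ and $X'$. By Lemma~\ref{lemm:basic},
the planes have the same order $q$. The proof of the theorem rests on three lemmas, the first of which
goes back to \cite{schmidt}.

\begin{lemm}
\label{lemm:flags}
Adjacent vertices of $X$ commute.
\end{lemm}

\begin{proof}
Let $x\sim y$ and $a\neq b$. In the sum
$$
\sum_{y'}u_{xa}u_{yy'}u_{xb}=u_{xa}u_{xb}=0
$$
only common neighbors of $a$ and $b$ contribute, and there is at most one. So all terms vanish,
and (C1) applies.
\end{proof}

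For $u_{vv'}\neq 0$, it follows that the projections
\begin{equation}
\label{eqn:local}
p_{xa}:=u_{vv'}u_{xa},\qquad x\in N(v),\quad a\in N(v'),
\end{equation}
form a magic unitary on the range of $u_{vv'}$.

\begin{lemm}
\label{lemm:average}
The magic unitary \eqref{eqn:local} is balanced with respect to $\Pi(v)$ and $\Pi(v')$.
\end{lemm}

\begin{proof}
Fix $k\ge 1$. Let $\Omega$ be the set of tuples $(v;\mathbf x)=(v;x_1,\dots,x_k)$, with $v\in X$ and
$x_i\in N(v)$. Join $(v;\mathbf x)$ to $(w;\mathbf y)$ if $v,w$ are opposite and $x_i\sim y_i$ for all $i$.
This graph is regular of degree $q^2$; let $T$ be its adjacency matrix. Define $\Omega'$ and $T'$
in the same way, and let $U$ be the $\Omega\times\Omega'$ matrix with entries
$$
U\bigl((v;\mathbf x),(v';\mathbf x')\bigr):=u_{vv'}u_{x_1x_1'}\cdots u_{x_kx_k'}.
$$
We claim that
\begin{equation}
\label{eqn:tu}
TU=UT'.
\end{equation}
The entry of $UT'$ at $\bigl((v;\mathbf x),(w';\mathbf y')\bigr)$ is
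$$
\Bigl(\sum_{d(v',w')=3}u_{vv'}\Bigr)
\Bigl(\sum_{x_1'\sim y_1'}u_{x_1x_1'}\Bigr)\cdots\Bigl(\sum_{x_k'\sim y_k'}u_{x_kx_k'}\Bigr).
$$
Indeed, $u_{vv'}$ commutes with all the other factors, by Lemma~\ref{lemm:flags}, so that the terms
with some $x_i'\notin N(v')$ vanish. In the same way, using (C2), the corresponding entry of $TU$ is
$$
\Bigl(\sum_{d(v,w)=3}u_{ww'}\Bigr)
\Bigl(\sum_{y_1\sim x_1}u_{y_1y_1'}\Bigr)\cdots\Bigl(\sum_{y_k\sim x_k}u_{y_ky_k'}\Bigr).
$$
By \eqref{eqn:sphere}, these products agree factor by factor. This proves \eqref{eqn:tu}.

Choose a polynomial equal to $1$ at $q^2$ and to $0$ at all other eigenvalues of $T$ and $T'$. Its
values $E$ at $T$ and $E'$ at $T'$ are the operators of averaging over connected components, and
$EU=UE'$. The component of $(v;\mathbf x)$ consists of all $(w;g\mathbf x)$ with $g\in\Pi(v,w)$, and
each of its elements arises from the same number of pairs $(w,g)$. Since $|X|=|X'|$, we obtain
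\begin{multline*}
\frac1{|\Pi(v)|}\sum_{w\in X}\ \sum_{g\in\Pi(v,w)}U\bigl((w;g\mathbf x),(v';\mathbf a)\bigr)\\
=\frac1{|\Pi(v')|}\sum_{w'\in X'}\ \sum_{h\in\Pi(v',w')}U\bigl((v;\mathbf x),(w';h\mathbf a)\bigr).
\end{multline*}
Multiply on the left by $u_{vv'}$. Only the terms with $w=v$ and $w'=v'$ remain, and
we get \eqref{eqn:balanced}.
\end{proof}

\begin{lemm}
\label{lemm:normal}
If $q\ge 4$ then $\Pi(v)$ has no nontrivial abelian normal subgroup.
\end{lemm}

\begin{proof}
Such a subgroup $A$ would act regularly on $N(v)$, and a point stabilizer would act doubly
transitively on $A\setminus\{1\}$, by conjugation. An automorphism fixing $a$ also fixes $a^{-1}$.
Since $|A|\ge 5$, this forces $a=a^{-1}$ for all $a\in A$. Thus $N(v)$ is an affine space over $\F_2$, on
which $\Pi(v)$ acts by affine maps. Transporting this structure, we make every $N(w)$ an affine
space, so that all projectivities are affine.

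Let $o,r,s$ be noncollinear points. For a line $m\in N(r)\setminus\{rs,ro\}$, let
$$
\mu_m:N(s)\ra N(o)
$$
be the projectivity which takes $x$ to the line joining $o$ and $x\cap m$. Exchanging $r$ and $s$,
define $\lambda_x:N(r)\ra N(o)$, for $x\in N(s)\setminus\{sr,so\}$. For such $m$ and $x$ we have
$\mu_m(x)=\lambda_x(m)$, and
$$
\mu_m(sr)=or,\quad \mu_m(so)=os,\qquad \lambda_x(rs)=os,\quad \lambda_x(ro)=or.
$$
Choose $m_1,m_2\in N(r)\setminus\{rs,ro\}$ with $m_1-m_2=rs-ro$ in the affine space $N(r)$. The affine map
$$
x\mapsto \mu_{m_1}(x)-\mu_{m_2}(x)
$$
vanishes at $sr$ and $so$. At each of the other $q-1$ elements of $N(s)$ its value is
$$
\lambda_x(m_1)-\lambda_x(m_2)=\lambda_x(rs)-\lambda_x(ro)=os-or\neq 0.
$$
The nonempty fibers of an affine map have equal size. Hence $q-1=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
The entries of each matrix \eqref{eqn:local} commute:
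\begin{itemize}
\item for $q=2$, by Example~\ref{exam:small};
\item for $q=3$, by Lemmas~\ref{lemm:average} and \ref{lemm:four}, since a triply transitive group on
four points is the symmetric group;
\item for $q\ge 4$, by Lemmas~\ref{lemm:average} and \ref{lemm:normal} and
Proposition~\ref{prop:balanced}.
\end{itemize}
Summing over $v'$, we find that any two neighbors of $v$ commute. Thus any two points commute, and so do
any two lines.

Let $y$ be a line and $x_1,x_2$ distinct points on it. A map $\{y,x_1,x_2\}\ra X'$ preserving distances
is determined by its values at $x_1$ and $x_2$. By (C3), row $y$ lies in the algebra generated by
rows $x_1$ and $x_2$. Hence $y$ commutes with all points.
\end{proof}

\begin{coro}
\label{coro:planar}
Let $X$ be the incidence graph of a finite projective plane and $X'$ any finite graph. If every planar
graph has as many homomorphisms to $X'$ as to $X$, then $X'\simeq X$.
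\end{coro}

\begin{proof}
By the theorem of \cite{mr} quoted in Section~\ref{sect:intro}, there is a quantum isomorphism between
$X$ and $X'$. By Lemma~\ref{lemm:basic}, the graph $X'$ is regular of degree $q+1$, and distinct vertices
have at most one common neighbor. Counting homomorphisms from a single vertex and from odd cycles, we see
that $X'$ is bipartite, with $2(q^2+q+1)$ vertices. It is therefore the incidence graph of a projective
plane, and Theorem~\ref{thm:planes} applies.
\end{proof}

\section{Triangle buildings}
\label{sect:buildings}

By a triangle building we mean the $1$-skeleton $\Delta$ of a locally finite thick building of type
$\tilde A_2$. We recall some basic properties (see \cite{ab}):
\begin{itemize}
\item The subgraph induced on $N(y)$, the {\em link} of $y$, is the incidence graph of a finite
projective plane.
\item Any two vertices lie in an {\em apartment}, an isometrically embedded copy of the triangular lattice.
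Antipodal neighbors of $y$ in an apartment are opposite in the link of $y$.
\item Vertices $x,z\in N(y)$ are opposite in the link of $y$ if and only if $\nu(x,z)=1$.
\end{itemize}
For the last property, note that for opposite $x,z$ the path $x,y,z$ is a geodesic for the CAT(0) metric,
and geodesics are unique. In all other cases, $x$ and $z$ have a common neighbor in the link, or span an
edge, which lies in at least three triangles.

\begin{thm}
\label{thm:buildings}
Every quantum isomorphism between triangle buildings is classical. In particular, the quantum
automorphism group of a triangle building $\Delta$ is $\Aut(\Delta)$, and quantum isomorphic
triangle buildings are isomorphic.
\end{thm}

Let $u$ be a quantum isomorphism between $\Delta$ and $\Delta'$. We prove that any two vertices commute,
by induction on their distance.

\begin{lemm}
\label{lemm:two}
Vertices of $\Delta$ at distance $\le 2$ commute.
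\end{lemm}

\begin{proof}
Let $x\sim y$, and let $a,b$ be distinct neighbors of $y'\in\Delta'$. In the link of $y'$, choose $z'$
opposite to $a$ but not to $b$. We have
$$
u_{xa}u_{yy'}u_{xb}=\sum_{z\sim y}u_{xa}u_{yy'}u_{zz'}u_{xb}=\sum_{z\sim y}u_{xa}u_{zz'}u_{xb}.
$$
The second equality holds because $y'$ is the only common neighbor of $a$ and $z'$, so that $u_{yy'}$ may be
replaced by the sum of row $y$. A nonzero term on the right would give
$$
1=\nu(a,z')=\nu(x,z)=\nu(b,z')\neq 1.
$$
By (C1), adjacent vertices commute.

It follows that, for $u_{yy'}\neq 0$, the projections $u_{yy'}u_{xa}$ with $x\in N(y)$, $a\in N(y')$ form a
quantum isomorphism between the links. It is classical, by Theorem~\ref{thm:planes}. Summing over $y'$,
we see that any two neighbors of $y$ commute.
\end{proof}

The inductive step uses a fact from projective geometry. For a flag $(p,l)$ of a projective plane, let
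$U_{p,l}$ be the group of {\em elations} with center $p$ and axis $l$. These are the collineations fixing
every line through $p$ and every point on $l$. The group may be trivial. A nontrivial elation fixes no
other points or lines \cite{hp}, so that the groups attached to distinct flags intersect trivially.

\begin{lemm}
\label{lemm:elations}
Let $(p,l)$ be a flag, $m\neq l$ a line through $p$, and $r\neq p$ a point on $l$. For nontrivial
$\gamma\in U_{p,m}$ and $\delta\in U_{r,l}$ we have
$$
\gamma\delta\notin U_{r,l}\,U_{p,m}.
$$
\end{lemm}

\begin{proof}
Assume that $\gamma\delta=\delta_1\gamma_1$, with $\delta_1\in U_{r,l}$ and $\gamma_1\in U_{p,m}$. Then
$\gamma$ and $\gamma_1$ agree on the points of $l$, so that $\gamma=\gamma_1$. It follows that
$$
1\neq\gamma\delta\gamma^{-1}=\delta_1\in U_{\gamma r,l}\cap U_{r,l}.
$$
But $\gamma r\neq r$, since $r$ is not on $m$. This is a contradiction.
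\end{proof}

\begin{prop}
\label{prop:step}
Let $n\ge 2$. If vertices of $\Delta$ at distance $\le n$ commute, then so do vertices at distance $n+1$.
\end{prop}

\begin{proof}
Let $d(y,w)=n$. We have to show that $w$ commutes with every neighbor of $y$.

Choose an apartment containing $y$ and $w$. Label its vertices by $\Z^2$, with edges in the directions
$(1,0)$, $(0,1)$, $(1,-1)$, so that $y=(0,0)$ and $w$ belongs to the triangle
$$
F:=\{(i,j)\,|\, i,j\ge 0,\ i+j\le n\}.
$$
Let $F_0\subset F$ be the triangle defined by $i+j\le n-1$. Each of the sets $F$ and $F_0\cup N(y)$ has
diameter at most $n$, and so consists of pairwise commuting vertices. The projections $u_{f_0}$, for
$f_0:F_0\ra\Delta'$, have sum $1$ and commute with all rows indexed by $F\cup N(y)$. We may therefore fix
$f_0$ with
$$
e:=u_{f_0}\neq 0
$$
and work on $eH$.

Let $\Phi$ be the finite set of extensions $f:F\ra\Delta'$ of $f_0$ with $u_f\neq 0$. By (C3), they
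preserve $d$ and $\nu$, and hence opposition in links. The projections $u_f$, $f\in\Phi$, span a
commutative algebra $\cB$, which we identify with the algebra of functions on $\Phi$. It suffices to show
that $\cB$ commutes with the rows indexed by $N(y)$. Put
$$
y':=f_0(0,0),\qquad p:=f_0(1,0),\qquad l:=f_0(0,1).
$$
We regard the link of $y'$ as a projective plane in which $p$ is a point and $l$ is a line through $p$.

\

{\em Step 1.}
We attach a subalgebra of $\cB$ to every flag containing $p$ or $l$.

Let $f\in\Phi$ and $z_i:=f(i,0)$. For $1\le i\le n-1$, the vertices $z_{i-1}$ and $z_{i+1}$ are opposite in
the link of $z_i$. This gives a perspectivity
$$
N(z_{i-1})\cap N(z_i)\ra N(z_i)\cap N(z_{i+1}).
$$
A line $m$ through $p$ is an element of $N(z_0)\cap N(z_1)$. Its successive images form a path
$$
m=t_1\sim t_2\sim\cdots\sim t_n.
$$
The vertices $t_1,\dots,t_{n-1}$ and $z_0,\dots,z_{n-1}$ do not depend on $f\in\Phi$, while $t_n$ is the unique
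common neighbor of $t_{n-1}$ and $z_n$ in the link of $z_{n-1}$. Let $\cB_{p,m}\subseteq\cB$ be the algebra of
functions of $t_n=t_n(f)$.

Distinct lines $m,m'$ give distinct vertices $t_n,t_n'$, and $z_n$ is their unique common neighbor in the link
of $z_{n-1}$. Thus:
\begin{itemize}
\item[(*)] any two of the algebras $\cB_{p,m}$ generate the algebra of all functions of $f(n,0)$, and
this algebra contains every $\cB_{p,m}$.
\end{itemize}
The same construction along the side $(0,j)$ gives algebras $\cB_{r,l}$, for the points $r$ on $l$.
They satisfy the analog of (*) for $f(0,n)$.

The two definitions of $\cB_{p,l}$ agree. Indeed, for $m=l$ we have $t_i=f(i-1,1)$. So the first definition
gives the functions of $f(n-1,1)$, and the second gives the functions of $f(1,n-1)$. For $i,j\ge 1$ with
$i+j=n-1$, the vertices $f(i+1,j)$ and $f(i,j+1)$ correspond under the perspectivity between
$f_0(i+1,j-1)$ and $f_0(i-1,j+1)$ in the link of $f_0(i,j)$. Hence each of the vertices
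$$
f(n-1,1),\ f(n-2,2),\ \dots,\ f(1,n-1)
$$
determines the others. Together with (*), this also shows that the algebras $\cB_{p,m}$ and
$\cB_{r,l}$ generate $\cB$.

\

{\em Step 2.}
We define a grading on $B(eH)$. For $g:N(y)\ra\Delta'$ put $a_g:=eu_g$. These projections have sum $e$.
Since $y$ and $y'$ have the same degree, $a_g=0$ unless $g$ is an isomorphism from the link of $y$ to the
link of $y'$. Let $G$ be the automorphism group of the latter graph. For $b\in B(eH)$ and $\gamma\in G$ put
$$
b^{\gamma}:=\sum_g a_{\gamma g}\,b\,a_g,
$$
the sum being over all such isomorphisms. Then
$$
b=\sum_{\gamma}b^\gamma,\qquad
(bc)^{\varepsilon}=\sum_{\gamma\delta=\varepsilon}b^{\gamma}c^{\delta},\qquad
(b^{\gamma})^*=(b^*)^{\gamma^{-1}}.
$$
If $b^\gamma=0$ for all $\gamma\neq 1$, then $b$ commutes with the rows indexed by $N(y)$.
We claim that, for each flag $\phi$ containing $p$ or $l$,
\begin{equation}
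\label{eqn:support}
b^{\gamma}=0,\quad\text{ for all } b\in\cB_\phi \text{ and } \gamma\notin U_\phi.
\end{equation}

By symmetry, we may assume that $\phi=(p,m)$. We may also assume that $b$ is the characteristic function
of a nonempty set $\{f\,|\,t_n(f)=t\}$. The condition $t_n(f)=t$ is equivalent to $f(n,0)\sim t$.
By \eqref{eqn:sphere},
$$
b=e\sum_{z'\sim t}u_{(n,0),z'}=e\sum_{x\sim (n,0)}u_{xt}.
$$
Let $s\in N(y')$ be a point on $m$ or a line through $p$. The walk
$$
s\sim t_1\sim\cdots\sim t_{n-1}\sim t,\quad\text{ respectively }\quad s\sim z_1\sim\cdots\sim z_{n-1}\sim t,
$$
shows that $d(s,t)\le n$. By (C2), columns $s$ and $t$ commute. Therefore, for each $x\in N(y)$, the operator $b$
commutes with
$$
eu_{xs}=\sum_{g:\,g(x)=s}a_g.
$$
Thus $a_{\gamma g}\,b\,a_g\neq 0$ implies that $(\gamma g)^{-1}(s)=g^{-1}(s)$, i.e., that $\gamma$ fixes $s$.
This proves \eqref{eqn:support}.

\

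{\em Step 3.}
Put
$$
K_\phi:=\{\xi\in eH\,|\,b^\gamma\xi=0\ \text{ for all } b\in\cB_\phi,\ \gamma\neq 1\}.
$$
We show that this space does not depend on $\phi$. Let $m,m'$ be distinct lines through $p$, and choose a
third such line $m''$. Let $\xi\in K_{p,m}$ and $1\neq\varepsilon\in U_{p,m'}$. For $b\in\cB_{p,m}$ and
$c\in \cB_{p,m''}$ we have
$$
(cb)^{\varepsilon}\xi=c^{\varepsilon}b^{1}\xi=0,
$$
by \eqref{eqn:support}, since $\varepsilon\notin U_{p,m''}$. By (*), every element of $\cB_{p,m'}$ is a linear
combination of such products $cb$. Its components outside $U_{p,m'}$ vanish by \eqref{eqn:support}. Hence
$\xi\in K_{p,m'}$.

Thus all the spaces $K_{p,m}$ coincide, and similarly all the spaces $K_{r,l}$. Both families contain
$K_{p,l}$. We denote the common space by $K$.

\

{\em Step 4.}
Choose a line $m\neq l$ through $p$ and a point $r\neq p$ on $l$. Let $b\in\cB_{p,m}$ and $c\in\cB_{r,l}$, and let
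$\gamma\in U_{p,m}$ and $\delta\in U_{r,l}$ be nontrivial. These two groups intersect trivially, and $\cB$ is
commutative. By \eqref{eqn:support} and Lemma~\ref{lemm:elations},
$$
b^{\gamma}c^{\delta}=(bc)^{\gamma\delta}=(cb)^{\gamma\delta}=0.
$$
Hence the range of $c^\delta$ is contained in $K_{p,m}=K$. On the other hand,
$(c^\delta)^*=(c^*)^{\delta^{-1}}$ vanishes on $K_{r,l}=K$. Thus $(c^\delta)^*c^\delta=0$, and $c^\delta=0$.

It follows that $K=K_{r,l}=eH$. Every $\cB_\phi$ therefore commutes with the rows indexed by $N(y)$.
By Step 1, so does $\cB$.
\end{proof}

Theorem~\ref{thm:buildings} follows from Lemma~\ref{lemm:two} and Proposition~\ref{prop:step}.

\

The groups in Lemma~\ref{lemm:elations} play the role of root groups, and the lemma expresses their
commutation relation in type $A_2$. Relations of this kind exist in every irreducible root system of rank
at least two, whereas the trees of Example~\ref{exam:small} have rank one. This suggests the following
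conjecture, of which Theorem~\ref{thm:buildings} is the case $\tilde A_2$.

\begin{conj}
The $1$-skeleton of a locally finite thick irreducible Euclidean building of dimension $\ge 2$ has no
quantum symmetry.
\end{conj}

\end{document}
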